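\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{A Grace-Walsh-Szeg\H{o} theorem for the Schur-Agler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every stable, symmetric, multi-affine polynomial is an
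Agler denominator, which answers a question of Knese. More generally,
it is enough for the polynomial to be symmetric within each of two
groups of variables, while three groups are not enough. As a
consequence, quotients of symmetric multi-affine polynomials with
stable denominator satisfy von Neumann's inequality in any number of
variables.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial $p\in\C[z_1,\dots,z_n]$ will be called \emph{stable} if it
does not vanish on the closed polydisk $\overline{\D}^n$, and
\emph{semi-stable} if it does not vanish on $\D^n$. Suppose $p$ has
multidegree at most $d=(d_1,\dots,d_n)$. Its \emph{reflection} is
\[
\tilde p(z)=z^d\,\overline{p(1/\bar z_1,\dots,1/\bar z_n)}.
\]
Its \emph{symmetrization} $p_S$ is a polynomial in $n$ groups of
variables $z_{i,1},\dots,z_{i,d_i}$. It is determined by three
properties: it is multi-affine (of degree at most one in each variable),
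it is symmetric within each group, and it reduces to $p$ when
$z_{i,j}=z_i$ for all $i,j$. Both operations depend on $d$. We always
reflect $p_S$ at degree $(1,\dots,1)$, and then the two operations
commute.

\begin{theorem}[Grace-Walsh-Szeg\H{o}]
If $p$ is stable, then so is $p_S$.
\end{theorem}

See \cite{Wag}. This paper is about the extent to which stability can be
replaced here by the following stronger property.

\begin{definition}
A stable polynomial $p$ is an \emph{Agler denominator} (at degree $d$) if
\begin{equation}\label{agler}
|p(z)|^2-|\tilde p(z)|^2=\sum_{j=1}^n(1-|z_j|^2)\,SOS_j(z),
\end{equation}
with every $SOS_j$ a finite sum of squared moduli of polynomials.
\end{definition}

Formula \eqref{agler} holds exactly when the inner function
$\phi=\tilde p/p$ lies in the \emph{Schur-Agler class}, meaning that
$\|\phi(T)\|\le1$ for all tuples $T$ of commuting strict contractions
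\cite{Kn11a}. It holds for all stable $p$ when $n\le2$, but not when
$n\ge3$.

Knese asked whether every stable, symmetric, multi-affine polynomial is
an Agler denominator \cite[Question 1.4]{Kn11b}. For three variables this
follows from \cite{Ku89a}. Knese reduced the question in $d$ variables to
the positivity of a $2^{d-1}\times2^{d-1}$ matrix, and for $d=4$ to a
single inequality. He deduced that $p(rz)$ is an Agler denominator for
small $r$, and verified \eqref{agler} for $1-\frac1d\sum z_j$ when
$d\le11$. Later, \eqref{agler} was proved for all semi-stable linear
polynomials in \cite{GKW}. We are not aware of further progress on the
question. Its answer is yes.

\begin{theorem}\label{one}
Every stable, symmetric, multi-affine polynomial is an Agler denominator.
\end{theorem}

Thus the matrix condition and the four variable inequality of
\cite{Kn11b} follow from stability alone, and the ``Agler radius''
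defined there equals the radius of stability.

The proof of Theorem \ref{one} is short, but it depends on factoring one
variable polynomials. Since \eqref{agler} also holds for all stable
polynomials in two variables, one may hope for more. The following is
our main result.

\begin{theorem}\label{two}
If $p\in\C[z_1,z_2]$ is stable and has multidegree at most $(d_1,d_2)$,
then $p_S$ is an Agler denominator. Equivalently, a stable multi-affine
polynomial is an Agler denominator whenever its variables can be split
into two groups within each of which it is symmetric.
\end{theorem}

The case $d_2=1$ already takes us beyond inner functions.

\begin{corollary}\label{vN}
Let $p,q\in\C[z]$ have degree at most $d$, with $p$ stable. Then, for all
commuting contractions $T=(T_1,\dots,T_d)$,
\[
\|q_S(T)\,p_S(T)^{-1}\|\le\max_{|z|=1}\left|\frac{q(z)}{p(z)}\right|.
\]
\end{corollary}

What happens with three groups?

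Theorem \ref{two} fails for three groups of any sizes
$d_1,d_2,d_3\ge2$. The reason is simply that $p$ itself need not satisfy
\eqref{agler}; see Section \ref{examples}. One might still expect
\eqref{agler} to pass from $p$ to $p_S$. This too is false, at least if
we admit semi-stable denominators as in \cite{GKW}.

\begin{theorem}\label{three}
There is a semi-stable $p\in\C[z_1,z_2,z_3]$, having no factor in common
with $\tilde p$, such that \eqref{agler} holds for $p$ but not for $p_S$.
Here $d=(3,2,2)$.
\end{theorem}

Theorems \ref{one} and \ref{two} extend to semi-stable polynomials by
Remark \ref{closed}. So, in that setting, symmetrization preserves
\eqref{agler} for all polynomials in $n$ variables if and only if
$n\le2$. We do not know whether the polynomial in Theorem \ref{three} can
be taken to be stable. Our example, given in the appendix, rests on
computations with the V\'amos polynomial from \cite{KPV} and
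\cite{Kum16}.

The proof of Theorem \ref{two} combines Kummert's realization theorem
with classical invariant theory, for which we refer to \cite{GW}. A
related use of representation theory, to write Newton's inequalities as
sums of squares, can be found in \cite{Kum21}.

\section{Preliminaries}

We need two known results. Below, $e_j$ is the $j$th unit multi-index.

\begin{theorem}[\cite{Kn11a}]\label{bounds}
If $p$ is semi-stable of multidegree at most $d$ and \eqref{agler} holds,
then the polynomials whose squared moduli make up $SOS_j$ have
multidegree at most $d-e_j$.
\end{theorem}

\begin{remark}\label{closed}
The right hand sides of \eqref{agler} which obey these bounds form a
closed cone. Indeed, along a convergent sequence each $SOS_j$ stays
bounded on $(\frac12\D)^n$, so its positive semi-definite coefficient
matrix has a convergent subsequence. Hence, for fixed $d$, formula
\eqref{agler} survives limits of $p$. In particular, we may pass from
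stable to semi-stable polynomials by letting $r\nearrow1$ in $p(rz)$.
\end{remark}

\begin{theorem}[\cite{Ku89b}; see {\cite[Theorems 1.1, 1.4]{Kn21}}]
\label{kummert}
Let $p\in\C[z_1,z_2]$ be stable of multidegree exactly $(d_1,d_2)$. There
is a unitary matrix
$U=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ of size
$1+d_1+d_2$ such that
\[
\tilde p/p=A+B\Delta(I-D\Delta)^{-1}C,\qquad
\Delta=z_1I_{d_1}\oplus z_2I_{d_2}.
\]
\end{theorem}

Put $Z=z_0\oplus\Delta$. Taking a Schur complement gives
\[
\det(I-ZU)=\det(I-D\Delta)(1-z_0\tilde p/p).
\]
A stable polynomial has no factor in common with its reflection, so $p$
divides $\det(I-D\Delta)$, which has multidegree at most $(d_1,d_2)$. If
$p(0)=1$ the two polynomials are therefore equal, and
\begin{equation}\label{detrep}
\det(I-ZU)=p(z_1,z_2)-z_0\,\tilde p(z_1,z_2).
\end{equation}

\section{One group of variables}

We prove Theorem \ref{one} by applying Lagrange's identity
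\begin{equation}\label{lagrange}
\Big|\sum_{j=1}^d u_j\Big|^2=d\sum_{j=1}^d|u_j|^2-\sum_{j<k}|u_j-u_k|^2
\end{equation}
first to the variables and then to the zeros. Let $S_d$ be the linear map
which sends $z^j\bar z^k$, for $0\le j,k\le d$, to
$(z^j)_S\overline{(z^k)_S}$, symmetrizing at degree $d$. Then
$S_d[|h|^2]=|h_S|^2$. We write $\hat z_j$ and $\hat z_{jk}$ for
$(z_1,\dots,z_d)$ with the indicated entries removed.

\begin{lemma}\label{step}
Let $d\ge2$, let $h\in\C[z]$ have degree at most $d-1$, and set
$h^\circ=(d-1)h-zh'$. Then
\begin{align*}
S_d\big[(1-|z|^2)|h|^2\big]
&=\frac1d\sum_j(1-|z_j|^2)\,S_{d-1}\big[|h|^2\big](\hat z_j)\\
&\quad+\sum_{j<k}\frac{|z_j-z_k|^2}{d^2(d-1)^2}\,
S_{d-2}\big[|h^\circ|^2-|h'|^2\big](\hat z_{jk}).
\end{align*}
\end{lemma}

\begin{proof}
Let $u_j$ be the degree $d-1$ symmetrization of $h$, evaluated at
$\hat z_j$. The degree $d$ symmetrizations of $h$ and $zh$ are
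$\frac1d\sum u_j$ and $\frac1d\sum z_ju_j$. For $j<k$ we have
$u_j=a+z_kb$ and $u_k=a+z_jb$, where $a$ and $b$ are the degree $d-2$
symmetrizations of $h^\circ/(d-1)$ and $h'/(d-1)$, evaluated at
$\hat z_{jk}$. Hence
\[
u_j-u_k=(z_k-z_j)b,\qquad z_ju_j-z_ku_k=(z_j-z_k)a.
\]
Apply \eqref{lagrange} to $(u_j)$ and to $(z_ju_j)$, and subtract.
\end{proof}

\begin{prop}\label{circle}
If $h=\prod_{i=1}^{d-1}(1-\lambda_iz)$ with all $\lambda_i$ on the unit
circle $\T$, then $S_d[(1-|z|^2)|h|^2]$ has the form
$\sum_j(1-|z_j|^2)SOS_j$.
\end{prop}

\begin{proof}
This is trivial for $d=1$. For $d\ge2$, let $h_i$ and $h_{il}$ denote $h$
with the indicated factors removed. Then $h^\circ=\sum h_i$ and
$h'=-\sum\lambda_ih_i$, while
\[
h_i-h_l=(\lambda_i-\lambda_l)zh_{il},\qquad
\lambda_ih_i-\lambda_lh_l=(\lambda_i-\lambda_l)h_{il}.
\]
So, \eqref{lagrange} gives
\[
|h^\circ|^2-|h'|^2
=\sum_{i<l}|\lambda_i-\lambda_l|^2\,(1-|z|^2)|h_{il}|^2 .
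\]
The sum is empty for $d=2$. Otherwise, each $h_{il}$ satisfies the
hypothesis with $d-2$ in place of $d$. The result follows from Lemma
\ref{step} by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
The given polynomial is $p_S$ for a stable $p\in\C[z]$ of degree at most
$d$. The Blaschke product $\tilde p/p$ has degree $d$, so it equals $1$
at $d$ distinct points $\bar\lambda_i\in\T$, and $p-\tilde p$ is a
constant multiple of $\prod(1-\lambda_iz)$. The Herglotz representation
of $(p+\tilde p)/(p-\tilde p)$ reads
\[
\frac{|p|^2-|\tilde p|^2}{|p-\tilde p|^2}
=\sum_{i=1}^dc_i\frac{1-|z|^2}{|1-\lambda_iz|^2},\qquad c_i>0.
\]
Multiply by $|p-\tilde p|^2$, apply $S_d$, and use Proposition
\ref{circle} on each term.
\end{proof}

\section{Two groups of variables}

By Theorem \ref{one} we may assume $d_1,d_2\ge1$. By Remark \ref{closed}
we may perturb $p$ so that its multidegree is exactly $(d_1,d_2)$. We
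normalize $p(0)=1$, so that \eqref{detrep} holds.

There are three steps. We restate \eqref{agler} for $p_S$ as an identity
between polynomials in two $2\times2$ matrices. We then extract from
\eqref{detrep} a family of sums of squares, tied together by an action of
the orthogonal group. Finally, we add up the members of this family with
explicit weights.

\subsection*{Polynomials in $2\times2$ matrices}
For $M=(\mu_{ab})_{a,b=0,1}$, set
\[
\tau=\mu_{00}-\mu_{11},\qquad
\partial=\frac{\partial}{\partial\mu_{00}}-\frac{\partial}{\partial\mu_{11}},
\qquad
\Omega=\frac{\partial^2}{\partial\mu_{00}\partial\mu_{11}}
-\frac{\partial^2}{\partial\mu_{01}\partial\mu_{10}}.
\]
The link with \eqref{agler} is that $\tau=1-|z|^2$ at the matrix
\[
M(z)=\begin{bmatrix}1&z\\ \bar z&|z|^2\end{bmatrix}.
\]
The operator $\Omega$ is the Laplacian of the quadratic form $\det M$. We
call $F$ \emph{harmonic} if $\Omega F=0$, and write $\cH_m$ for the
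homogeneous harmonic polynomials of degree $m$. As for any nondegenerate
quadratic form, every polynomial has a unique expansion
$\sum_k(\det M)^kF_k$ with the $F_k$ harmonic. The multiples of the
matrices $M(z)$ are Zariski dense in $\{\det M=0\}$, so an element of
$\cH_m$ is determined by its values at the $M(z)$.

For $F\in\cH_m$ one has $\Omega(\tau F)=-\partial F$ and
$\Omega(F\det M)=(m+2)F$. Consequently,
\begin{equation}\label{split}
\tau F=tF-(\det M)\,\omega F,\qquad
\omega F:=\frac{\partial F}{m+1}\in\cH_{m-1},\quad tF\in\cH_{m+1},
\end{equation}
where the first equation defines $tF$. When there are several matrices
$M_i$, ``harmonic'' means harmonic in each, and we write
$\tau_i,\partial_i,t_i,\omega_i$.

Call a polynomial in $M_1,\dots,M_r$ \emph{positive} if, for some
$n_1,\dots,n_r$, it is a finite sum of polynomials
\[
F_v=\ip{(M_1^{\otimes n_1}\otimes\dots\otimes M_r^{\otimes n_r})v}{v},
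\qquad v\in(\C^2)^{\otimes(n_1+\dots+n_r)}.
\]
Products of positive polynomials are positive, and $\det M_i$ is positive
(take $v$ antisymmetric in $\C^2\otimes\C^2$). If $v$ is symmetric within
each group of factors, then $F_v$ is harmonic. This is because symmetric
tensors are spanned by tensor powers, and $\ip{Mu}{u'}^m$ is harmonic.

Let $v$ and $\tilde v$ be the coefficient tensors of $p_S$ and
$\tilde p_S$, and let $H=F_v-F_{\tilde v}$. This is the unique harmonic
polynomial, homogeneous of degree $(d_1,d_2)$, with
\[
H(M(z_1),M(z_2))=|p(z)|^2-|\tilde p(z)|^2 .
\]

\begin{lemma}\label{reduce}
Suppose $H=\tau_1B_1+\tau_2B_2$, where $B_i$ is positive of degree
$d-e_i$. Then $p_S$ is an Agler denominator.
\end{lemma}

\begin{proof}
If $F$ is homogeneous of degree $(n_1,n_2)$, it is the restriction of a
unique multilinear function of $n_1+n_2$ matrices which is symmetric
within the two groups. Let $F^\sharp$ be the value of this function at
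the matrices $M(z_{i,j})$. If $w(z)$ is the multi-affine polynomial with
coefficient tensor $w$, then $F_w^\sharp$ is the average of $|w(z)|^2$
over permutations within the groups. So, $B_i^\sharp$ is a sum of squared
moduli, and
\[
|p_S|^2-|\tilde p_S|^2=H^\sharp
=\sum_{i=1}^2\frac1{d_i}\sum_{j=1}^{d_i}
(1-|z_{i,j}|^2)\,B_i^\sharp(\hat z_{i,j}),
\]
where $\hat z_{i,j}$ lists all variables except $z_{i,j}$.
\end{proof}

\subsection*{An action of the orthogonal group}
Introduce two new variables $\xi,\eta$ of degree one, and let $\cR_k$ be
the degree $k$ part of the ring
\[
\C[M,\xi,\eta]/(\det M-\xi\eta).
\]
By the harmonic expansion, each element of $\cR_k$ is uniquely of the
form $\sum\xi^a\eta^bF_{a,b}$ with $F_{a,b}\in\cH_{k-a-b}$. We call the
$F_{a,b}$ its \emph{components} and $F_{0,0}$ its \emph{top component}.
The same words apply to tensor products of these spaces, with $a$ and $b$
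multi-indices.

Use the coordinates $X=(\tau,\xi,\eta)$ and
$Y=(\tr M,\mu_{01},\mu_{10})$, and set
\[
X\cdot X'=\tau\tau'+2\xi\eta'+2\eta\xi'.
\]
Since
\[
4(\det M-\xi\eta)=(\tr M)^2-4\mu_{01}\mu_{10}-X\cdot X,
\]
the complex orthogonal group $O(3)$ of this form acts on $\cR_k$, moving
$X$ and fixing $Y$. It acts diagonally on tensor products. The group
contains the torus $(\xi,\eta)\mapsto(s\xi,\eta/s)$ and the swap
$\xi\leftrightarrow\eta$, which has determinant $-1$. A root vector of
its Lie algebra is
\[
L=\eta\,\partial-\tau\frac{\partial}{\partial\xi}.
\]
By \eqref{split}, for $F\in\cH_{k-a-b}$ we have in $\cR_k$
\begin{equation}\label{L}
L(\xi^a\eta^bF)=(k+1-b)\,\xi^a\eta^{b+1}\,\omega F
-a\,\xi^{a-1}\eta^b\,tF .
\end{equation}

\begin{prop}\label{structure}
There are $O(3)$-invariant elements
$\alpha\in\cR_{d_1-1}\otimes\cR_{d_2}$ and
$\beta\in\cR_{d_1}\otimes\cR_{d_2-1}$, with top components $\alpha_0$ and
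$\beta_0$, such that
\begin{enumerate}
\item every component of $\xi_1\alpha+\xi_2\beta$ is positive, and
\item $H=t_1\alpha_0+t_2\beta_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $d_0=1$ and $\nu=d_0+d_1+d_2$. Write $Z=\sum_{i=0}^2z_iP_i$ in
\eqref{detrep}, so that $P_i$ is a coordinate projection of rank $d_i$.
Define
\[
K=\begin{bmatrix}I\\-U\end{bmatrix},\qquad
\mathbf M=\sum_{i=0}^2M_i\otimes P_i,\qquad
N(M_0,M_1,M_2)=\det(K^*\mathbf MK).
\]
At $M_i=M(z_i)$ we have $K^*\mathbf MK=(I-ZU)^*(I-ZU)$, so
\begin{equation}\label{Nvalues}
N(M(z_0),M(z_1),M(z_2))=|p-z_0\tilde p|^2 .
\end{equation}
Adding $\operatorname{diag}(s,-s)$ to every $M_i$ changes $K^*\mathbf MK$
by $s(I-U^*U)=0$, so
\begin{equation}\label{Ninv}
(\partial_0+\partial_1+\partial_2)N=0.
\end{equation}

Let $\Psi$ be the wedge product of the columns of $K$. Then
$N=\ip{(\Lambda\mathbf M)\Psi}{\Psi}$, where $\Lambda\mathbf M$ is the
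operator induced by $\mathbf M$ on the exterior algebra of
$\C^2\otimes\C^\nu$. Up to constant unitary equivalences,
\[
\Lambda\mathbf M\cong\bigotimes_{i=0}^2
(1\oplus M_i\oplus\det M_i)^{\otimes d_i}
\]
and, by the Clebsch-Gordan rule,
\[
M\otimes\Sym^mM\cong\Sym^{m+1}M\oplus(\det M)\Sym^{m-1}M.
\]
Therefore $\Lambda\mathbf M$ is an orthogonal direct sum of operators
$\bigotimes_i(\det M_i)^{a_i}\Sym^{m_i}M_i$. Each tensor factor raises
$a_i+m_i$ by at most one, so $b_i:=d_i-a_i-m_i\ge0$. Decomposing $\Psi$
accordingly, we get
\[
N=\sum_{a,b}\prod_i(\det M_i)^{a_i}\,N_{a,b},
\]
where $N_{a,b}$ is positive, harmonic, and of degree $d_i-a_i-b_i$ in
$M_i$. As $N$ is homogeneous of total degree $\nu$, only terms with
$|a|=|b|$ occur. In particular, \eqref{Nvalues} holds with $N_{0,0}$ in
place of $N$. The coefficients of $1$ and $|z_0|^2$ there are $|p|^2$ and
$|\tilde p|^2$, whence
\begin{equation}\label{Ntop}
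\partial_0N_{0,0}=H.
\end{equation}

Now set
\[
\cN=\sum_{a,b}\xi^a\eta^bN_{a,b}\in\cR_1\otimes\cR_{d_1}\otimes\cR_{d_2}.
\]
The substitution $\xi_i=\det M_i$, $\eta_i=1$ is injective on this space.
It takes $\cN$ to $N$, and it takes $L$ to $\sum\partial_i$ because
$\partial\det M=-\tau$. By \eqref{Ninv}, $L\cN=0$. Since $|a|=|b|$, the
torus fixes $\cN$. In a finite dimensional representation of
$\mathfrak{so}(3)\cong\mathfrak{sl}(2)$, a vector of weight zero which is
killed by a root vector is invariant. So, $\cN$ is $SO(3)$-invariant.
Replace $\cN$ by the average of itself and its image under the swap. It
is now $O(3)$-invariant, its components are still positive, and its top
component has not changed.

The element $\cN$ is a linear form in $(X_0,Y_0)$, and the part involving
$X_0$ is itself invariant. By complete reducibility, this part is
represented by an invariant polynomial in $X_0,X_1,Y_1,X_2,Y_2$ of the
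same degrees. By the first fundamental theorem for $O(3)$, such a
polynomial is a polynomial in $Y_1,Y_2$ and the products $X_i\cdot X_j$.
Being linear in $X_0$, it has the form
\[
\tfrac12(X_0\cdot X_1)\,\alpha+\tfrac12(X_0\cdot X_2)\,\beta
\]
with $\alpha,\beta$ invariant and of the stated degrees. The coefficient
of $\eta_0$ in $\cN$ is then $\xi_1\alpha+\xi_2\beta$, which proves (1).
Since $\partial\tau=2$ and $\partial Y=0$, we also have
$\partial_0\cN=\tau_1\alpha+\tau_2\beta$. Taking top components and using
\eqref{Ntop} proves (2).
\end{proof}

\subsection*{The weights}
Let $\Gamma=\sum\xi^a\eta^b\Gamma_{a,b}\in\cR_{d_1}\otimes\cR_{d_2}$ have
only terms with $|a|=|b|+1$. In each term exactly one of $a_1+b_1$,
$a_2+b_2$ is odd. Put
\[
k_i=\Big\lfloor\frac{a_i+b_i}2\Big\rfloor,\qquad
\theta_i=\frac{|a_i-b_i|}{a_i+b_i},
\]
with $\theta_i=1$ if $a_i=b_i=0$, and define
\begin{equation}\label{weights}
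\begin{aligned}
B_1(\Gamma)&=\sum_{a_1+b_1\text{ odd}}\theta_2\,
\frac{(\det M_1)^{k_1}(\det M_2)^{k_2}}{\binom{d_1}{k_1}\binom{d_2}{k_2}}
\,\Gamma_{a,b},\\
B_2(\Gamma)&=\sum_{a_2+b_2\text{ odd}}\theta_1\,
\frac{(\det M_1)^{k_1}(\det M_2)^{k_2}}{\binom{d_1}{k_1}\binom{d_2}{k_2}}
\,\Gamma_{a,b}.
\end{aligned}
\end{equation}
Then $B_i(\Gamma)$ is linear in $\Gamma$ and homogeneous of degree
$d-e_i$. It is positive if the components of $\Gamma$ are.

\begin{prop}\label{cancel}
If $\alpha\in\cR_{d_1-1}\otimes\cR_{d_2}$ is $O(3)$-invariant, with top
component $\alpha_0$, then
\[
\tau_1B_1(\xi_1\alpha)+\tau_2B_2(\xi_1\alpha)=t_1\alpha_0 .
\]
\end{prop}

\begin{proof}
By torus invariance, the components of $\alpha$ have $|a|=|b|$. Let
$\alpha^c_{r,s}$ be the one with
\[
a_1+b_1=r,\qquad a_2+b_2=s,\qquad a_2-b_2=b_1-a_1=c,
\]
or zero if there is no such component. Invariance under the swap says
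$\alpha^c_{r,s}=\alpha^{-c}_{r,s}$. As a component of $\xi_1\alpha$, the
polynomial $\alpha^c_{r,s}$ has $a_1+b_1=r+1$ and $a_1-b_1=1-c$.

Fix $k,l$ with $0\le2k\le d_1$ and $0\le2l\le d_2$. For $j\in\mathbb Z$,
let
\begin{align*}
x_j&=t_1\alpha^{2j}_{2k,2l},& y_j&=\omega_1\alpha^{2j}_{2k-2,2l},\\
u_j&=t_2\alpha^{2j+1}_{2k-1,2l+1},& v_j&=\omega_2\alpha^{2j+1}_{2k-1,2l-1}.
\end{align*}
Note that $x_j,y_j$ are unchanged by $j\mapsto-j$, and $u_j,v_j$ are
unchanged by $j\mapsto-1-j$.

Let $C$ be $\binom{d_1}k\binom{d_2}l$ times the coefficient of
$(\det M_1)^k(\det M_2)^l$ in the harmonic expansion of
$\tau_1B_1(\xi_1\alpha)+\tau_2B_2(\xi_1\alpha)$. By \eqref{split} and
\eqref{weights},
\begin{equation}\label{C}
C=\sum_j\frac{|j|}{l}\Big(x_j-\frac{d_1+1-k}{k}\,y_j\Big)
+\sum_j\frac{|j|}{k}\Big(u_j-\frac{d_2+1-l}{l}\,v_j\Big).
\end{equation}
Here, if $k=0$, the terms with $y_j,u_j,v_j$ are absent. If $l=0$, the
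terms with $v_j$ are absent and $|j|/l$ is to be read as $1$. We must
show that $C=t_1\alpha_0$ for $k=l=0$ and that $C=0$ otherwise.

If $k=0$, then $x_j=0$ for $j\ne0$, and this is immediate.

Let $k\ge1$. By \eqref{L}, the component of $L\alpha=0$ at
$\xi_1^{k-1-j}\eta_1^{k+j}\xi_2^{l+j}\eta_2^{l-j}$ gives
\begin{equation}\label{relation}
(k-j)x_j-(d_1+1-k-j)y_j+(l+j+1)u_j-(d_2+2-l+j)v_j=0.
\end{equation}
This is valid for every $j\in\mathbb Z$, since all four terms vanish when
one of the exponents is negative.

If $l=0$, only $x_0$, $y_0$ and $u_0=u_{-1}$ can be nonzero, and
\[
kC=kx_0-(d_1+1-k)y_0+u_{-1}=0
\]
by \eqref{relation} with $j=0$.

If $l\ge1$, then \eqref{C} and \eqref{relation} give
\begin{align*}
klC&=\sum_j|j|\big(kx_j-(d_1+1-k)y_j+lu_j-(d_2+1-l)v_j\big)\\
&=\sum_j|j|\,j\,(x_j-y_j)-\sum_j|j|\,(j+1)(u_j-v_j).
\end{align*}
The factor $|j|j$ changes sign under $j\mapsto-j$, and $|j|(j+1)$ changes
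sign under $j\mapsto-1-j$. So, both sums are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Take $\alpha,\beta$ from Proposition \ref{structure}, and let
$\Gamma=\xi_1\alpha+\xi_2\beta$. Then $B_1(\Gamma)$ and $B_2(\Gamma)$ are
positive. Apply Proposition \ref{cancel} to $\alpha$ and, with the two
groups interchanged, to $\beta$. This gives
\[
\tau_1B_1(\Gamma)+\tau_2B_2(\Gamma)=t_1\alpha_0+t_2\beta_0=H,
\]
and Lemma \ref{reduce} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{vN}]
By scaling $q$, it is enough to show that the norm is at most $1$ when
$|q|<|p|$ on $\T$. In that case $|\tilde q|<|p|$ on $\overline\D$ by the
maximum principle, so $p(z)+w\tilde q(z)$ is stable. Its reflection at
degree $(d,1)$ is $q(z)+w\tilde p(z)$. Apply Theorem \ref{two} and set
$w=0$ to get
\[
|p_S|^2-|q_S|^2=SOS_0+\sum_{j=1}^d(1-|z_j|^2)SOS_j .
\]
Substituting $T$, with adjoints on the left, gives
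$q_S(T)^*q_S(T)\le p_S(T)^*p_S(T)$. Finally, $p_S(T)$ is invertible
because $1/p_S$ is analytic on a neighborhood of $\overline\D^d$.
\end{proof}

\section{Examples}\label{examples}

We first illustrate the cancellation in Proposition \ref{cancel}. Take
$(d_1,d_2)=(3,2)$ and $\alpha=(X_1\cdot X_2)^2$. Write $D_i=\det M_i$ and
$Q_i=\tau_i^2+D_i$, which is harmonic. Then
\[
\alpha=(Q_1-\xi_1\eta_1)(Q_2-\xi_2\eta_2)
+4\tau_1\tau_2(\xi_1\eta_2+\eta_1\xi_2)+4(\xi_1\eta_2+\eta_1\xi_2)^2,
\]
and \eqref{weights} gives
\[
B_1(\xi_1\alpha)=Q_1Q_2-\tfrac13D_1Q_2+\tfrac43D_1D_2,\qquad
B_2(\xi_1\alpha)=\tfrac43D_1\tau_1\tau_2 .
\]
As predicted, $\tau_1B_1+\tau_2B_2=\tau_1(Q_1+D_1)Q_2=t_1(Q_1Q_2)$.

Next, we show that Theorem \ref{two} fails for three groups of sizes
$d_1,d_2,d_3\ge2$. We adapt a construction from \cite[Section 5]{GKW}.
The Kaijser-Varopoulos polynomial
\[
b=z_1^2+z_2^2+z_3^2-2z_1z_2-2z_1z_3-2z_2z_3
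\]
has maximum modulus $5$ on $\T^3$ \cite{Var}. So, for $\frac16<c<\frac15$,
\[
p=1+c\,z^d\,b(1/z_1,1/z_2,1/z_3)
\]
is stable, with $\tilde p=z^d+cb$. Following \cite{Hol}, choose unit
vectors $v_1,v_2,v_3\in\mathbb R^2$ with sum zero, and define commuting
contractions on $\C\oplus\C^2\oplus\C$ by
\[
T_j(s,x,s')=(0,\,sv_j,\,\ip{x}{v_j}).
\]
All products of three of these vanish, and $\|b(T)\|=6$. Hence $p(T)=I$
and $\|\tilde p(T)\|=6c>1$, so \eqref{agler} fails for $p$. It then fails
for $p_S$ as well, since a formula for $p_S$ restricts to one for $p$.

\section{Appendix: a semi-stable example in three variables}

Here we prove Theorem \ref{three}. It is convenient to use the upper half
plane. Given real polynomials $F,G$ of multidegree at most $d$, let
\begin{equation}\label{cayley}
p(z)=\prod_j(1-z_j)^{d_j}\,(F+iG)(x),\qquad x_j=i\,\frac{1+z_j}{1-z_j}.
\end{equation}
Up to sign, $\tilde p$ is given by the same formula with $F-iG$. This
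transformation commutes with symmetrization. After polarizing and taking
real parts of coefficients, \eqref{agler} with the bounds of Theorem
\ref{bounds} becomes
\begin{equation}\label{real}
F(x)G(y)-G(x)F(y)=\sum_j(x_j-y_j)\,E_j(x)^tE_j(y)
\end{equation}
with real vector polynomials $E_j$ of multidegree at most $d-e_j$. In
\eqref{real} the degree bounds are automatic, because on real points
\begin{equation}\label{wronskian}
|E_j|^2=G\,\frac{\partial F}{\partial x_j}-F\,\frac{\partial G}{\partial x_j}.
\end{equation}

Let $s,e,\pi$ be the elementary symmetric polynomials of degrees $1,2,3$
in $x_2,x_3,x_4$. The specialized V\'amos polynomial is
\[
h=x_1^2x_2^2+4(x_1+s)(x_1e+\pi)=h_2x_1^2+h_1x_1+h_0,
\]
where $h_2=x_2^2+4e$, $h_1=4(se+\pi)$ and $h_0=4s\pi$. The following fact
is from \cite{KPV}. We include the short proof.

\begin{lemma}\label{notsos}
The discriminant $\delta=h_1^2-4h_0h_2$ is not a sum of squares of real
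polynomials.
\end{lemma}

\begin{proof}
With $c_j=s\pi/x_j$ for $j=2,3,4$, we have
\[
\delta/16=(se-\pi)^2-x_2^2s\pi=(c_2+c_3+c_4-\pi)^2-c_3c_4+\pi(c_3+c_4).
\]
This vanishes at the six points of the projective plane where two of
$x_2,x_3,x_4,s$ vanish, and the cubics through those points are spanned
by $c_2,c_3,c_4,\pi$. These four cubics parametrize the irreducible cubic
surface $\sum1/c_j=1/\pi$, so they satisfy no quadratic relation. If
$\delta$ were a sum of squares, the quadratic form on the right would
therefore be positive semi-definite. However, it equals $-1$ at
$(c_2,c_3,c_4,\pi)=(-2,1,1,0)$.
\end{proof}

On the other hand, \cite[Section 3]{Kum16} gives real positive
semi-definite $7\times7$ matrices $A_1,\dots,A_4$, a vector $m(x)$ of
real cubic forms, and $g\in\mathbb R^7$ such that
$(\sum x_jA_j)\,m(x)=h(x)\,g$ and
\[
f:=g^tm=(x_1+s)(x_1x_2+x_1x_3+2x_1x_4+x_2x_4+x_3x_4).
\]
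It follows that
\begin{equation}\label{kummer}
h(x)f(y)-f(x)h(y)=\sum_{j=1}^4(x_j-y_j)\,m(x)^tA_jm(y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{three}]
Set $x_4=y_4=1$ from now on. By homogeneity, Lemma \ref{notsos} remains
true. For $\epsilon>0$, define $p$ by \eqref{cayley} with $d=(3,2,2)$ and
\[
F=x_1h-\epsilon f,\qquad G=h.
\]
The left side of \eqref{real} is $(x_1-y_1)h(x)h(y)$ plus $\epsilon$
times \eqref{kummer}, so $p$ satisfies \eqref{agler}.

Both irreducible factors of $f$ have degree one in $x_1$. Neither divides
$h$, because $\delta$ is not a square. Thus $F$ and $G$ are coprime.
Since $F+iG$ has multidegree exactly $d$, no $1-z_j$ divides $p$, and so
$p$ and $\tilde p$ are coprime. As $|\tilde p|\le|p|$ on $\D^3$, a zero
of $p$ in $\D^3$ would produce a common factor. Hence $p$ is semi-stable.

Suppose that $p_S$ satisfies \eqref{agler} for a sequence
$\epsilon\to0$. By Remark \ref{closed}, the pair $((x_1h)_S,h_S)$
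satisfies \eqref{real}. Take the coefficient of $x_{1,1}y_{1,1}$ in that
identity, and then identify the remaining variables within each group.
This shows that the pair $((x_1h)',h')$ satisfies \eqref{real}, where the
prime denotes $\partial/\partial x_1$. By \eqref{wronskian}, there are
real vector polynomials $a,b$ in $x_2,x_3$ with
\[
|ax_1+b|^2=6h_2^2x_1^2+6h_1h_2x_1+2h_1^2-2h_0h_2 .
\]
The polynomial $h_2=4(x_2+1)x_3+x_2^2+4x_2$ is irreducible and has
infinitely many real zeros. So, $|a|^2=6h_2^2$ forces $a=h_2a_0$, where
$|a_0|^2=6$ and hence $a_0$ is constant. Then $a_0^tb=3h_1$, and the
component of $b$ orthogonal to $a_0$ has squared norm
\[
2h_1^2-2h_0h_2-\tfrac32h_1^2=\delta/2 .
\]
This contradicts Lemma \ref{notsos}. Therefore \eqref{agler} fails for
$p_S$ for all sufficiently small $\epsilon>0$.
\end{proof}

\end{document}
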